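\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TVo}{\mathrm{TV}_{\omega}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\title{Total Variation Consistency of One-Step Synthetic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
The one-step method of Awan and Cai generates synthetic data by sampling a parametric model twice with the same random seeds. They argued that it preserves an efficient estimator when the data are continuous, and conjectured that the joint distribution of its output converges in total variation to that of a real sample. We prove the conjecture for the maximum likelihood estimator, and extend it to discrete and mixed data. For smooth samplers, the distance is $O(n^{-1/2})$ and the estimator is preserved up to $O_p(n^{-1})$. With discrete components, the estimator is preserved up to $O_p(n^{-3/4})$. All three orders are sharp. We also show that the conjecture is false for arbitrary efficient estimators, and for arbitrary continuous samplers. A small Gaussian perturbation of the parameter repairs both failures. It gives consistent synthetic data from any efficient estimator, including a differentially private one, in every model that is differentiable in quadratic mean.
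\end{quotation}

\section{Introduction}

Statistical agencies often release synthetic records in place of confidential ones. An analyst who receives such a file will usually treat it as a real sample, so the file should be distributed like one. Sampling from a fitted model does not achieve this, because it doubles the asymptotic variance of efficient estimators. \citet{AC} proposed a simple remedy. Their \emph{one-step method} draws a trial sample from the fitted model and measures how far the estimate has moved. It then shifts the parameter by the opposite amount and draws again with the same seeds.

Their main result, Theorem 2 of that paper, states that for continuous data and a smooth sampler, the synthetic and original estimates differ by $o_p(n^{-1/2})$. They left two questions open. The first is whether this holds for discrete data. The second is whether the synthetic sample is \emph{consistent}, meaning that the total variation distance between its joint distribution and that of the original sample tends to zero. Their evidence for consistency consists of simulations and a theorem about a different procedure, which samples exactly from a conditional distribution. We know of no later work that answers either question.

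\subsection{Our contributions}

Consistency is much stronger than the preservation of one estimator. It implies that every test or confidence set has asymptotically the same rejection or coverage probability on the synthetic file as on real data. We obtain the following results.
\begin{itemize}
\item With the maximum likelihood estimator (MLE), the unmodified one-step method is consistent and preserves every efficient estimator. This holds for smooth samplers, for discrete data drawn by inversion, and for mixtures (Theorem \ref{thm:main}).
\item For smooth samplers, we find the sharp rate $n^{-1/2}$ in total variation (Theorem \ref{thm:rate}).
\item Efficiency of the estimator is not enough. An estimator within $3^{-n}$ of the MLE can make the distance tend to one (Theorem \ref{thm:counter}). On finite sample spaces, an error of $o_p(n^{-3/4})$ is always harmless, while an error of order $n^{-3/4}$ need not be (Theorem \ref{thm:finite}).
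\item After a small perturbation of the parameter, the method is consistent for all efficient estimators under only differentiability in quadratic mean and continuity of the sampler in probability. For the MLE and a H\"older continuous sampler, any perturbation of order between $1/n$ and $n^{-1/2}$ works, and the lower limit is sharp (Theorem \ref{thm:dither}).
\end{itemize}

\subsection{Organization}

Section \ref{s:back} fixes notation and recalls the method. Section \ref{s:lim} shows why the estimator must be restricted. Section \ref{s:main} contains the results for the unmodified method, and Section \ref{s:dither} treats the perturbed one. Section \ref{s:ex} checks our assumptions in several models and shows that the orders are sharp. Section \ref{s:disc} lists what remains open. All proofs are in the Supplementary Material.

\subsection{Related work}

Fixing the seeds and adjusting the parameter until a sufficient statistic is matched goes back to \citet{EL} and \citet{LT}. The one-step method is also one iteration of the iterative bootstrap \citep{Guerrier}. Fixed seeds have since been used for inference from privatized statistics \citep{WCA}, which concerns the law of an estimator and not that of a synthetic sample.

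That some randomization of a suitable efficient estimator can reproduce the whole sample is the asymptotic sufficiency of \citet{LeCam}. Our concern is whether a specific algorithm, using only a simulator and an estimator, does so. \citet{BJ} obtain total variation guarantees by sampling conditionally on a perturbed estimator, which in general requires a likelihood and MCMC. Their perturbation is a precursor of the one in Section \ref{s:dither}. Our Lemma \ref{lem:diffuse} uses the Gaussian identity behind the Bernstein--von Mises theorem; see \citet{BH} for a version for fiducial distributions. In Lemma \ref{lem:dither} we trade an approximation error against Gaussian smoothing at each scale, an idea familiar from proofs of absolute continuity for stochastic equations \citep{FP,DR}.

Joint total variation is also the criterion in sample amplification \citep{Axelrod} and private multi-sampling \citep{CN}. For Gaussian data, \citet{ZYE} determine the sample complexity of the latter up to logarithmic factors, including its dependence on dimension. We keep the dimension fixed, but allow general parametric models and equal input and output sizes.

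\section{Background and Notation}\label{s:back}

The model consists of laws $P_\theta$ with densities $f_\theta$, where $\theta$ ranges over a closed set $\Theta\subset\RR^p$. The data $\ul X=(X_1,\dots,X_n)$ are i.i.d.\ from $P_0=P_{\theta_0}$. We write $\TV(A,B)$ for the total variation distance between the laws of $A$ and $B$. The following assumption is in force throughout.
\begin{itemize}
\item[(A1)] The point $\theta_0$ is interior to $\Theta$. The model is differentiable in quadratic mean at $\theta_0$, with score $S(\theta_0,\cdot)$ and nonsingular Fisher information $I$.
\end{itemize}
Put $\Sigma=I^{-1}$, $\ell(x)=\Sigma S(\theta_0,x)$ and $\Delta_n(\ul x)=n^{-1/2}\sum_i\ell(x_i)$. An estimator $\hat\theta$ may be randomized, and we abbreviate $\hat\theta(\ul X)$ to $\hat\theta_X$. Its \emph{remainder} is $\hat\theta_X-\theta_0-n^{-1/2}\Delta_n(\ul X)$. We call it \emph{efficient} if the remainder is $o_p(n^{-1/2})$. This is equivalent to being regular with limit law $N(0,\Sigma)$ \citep[Lemma 8.14]{vdV}. By \emph{the MLE} we mean any consistent estimator that solves the score equation with probability tending to one.

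A \emph{sampler} is a jointly measurable map $(\theta,\omega)\mapsto X_\theta(\omega)$ such that $X_\theta(\omega)\sim P_\theta$ when the \emph{seed} $\omega$ is drawn from a fixed law. The method takes as input an estimate $T$ computed from $\ul X$, an estimator $\hat\theta$, and a number $\sigma_n\ge0$.

\medskip
\noindent{\bf Algorithm 1.} Draw i.i.d.\ seeds $\omega_1,\dots,\omega_n$ and $W\sim N(0,\Id)$, independently of each other and of $(\ul X,T)$. Set
\[
Z_i=X_T(\omega_i),\qquad \theta^*=2T-\hat\theta_Z+\sigma_nW,\qquad Y_i=X_{\theta^*}(\omega_i),
\]
and release $\ul Y=(Y_1,\dots,Y_n)$. A parameter value outside $\Theta$ is first projected onto $\Theta$.
\medskip

The one-step method is the case $\sigma_n=0$. Unless we say otherwise, $\sigma_n=0$ and $T=\hat\theta_X$.

\section{Limitations of the Method for Arbitrary Estimators}\label{s:lim}

Efficiency describes an estimator at scale $n^{-1/2}$, whereas total variation detects structure at every scale. The one-step correction can turn fine structure in the estimator into a visible defect of the sample. This happens even in the normal location model, which satisfies the conditions (R0)--(R4) of \citet{AC}.

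\begin{theorem}\label{thm:counter}
Let $P_\theta=N(\theta,1)$, $\Theta=[-2,2]$ and $\theta_0=0$, with the quantile function as sampler. There is an efficient estimator $\hat\theta$, within $3^{-n}$ of the MLE almost surely under every $P_\theta^n$, such that
\[
\TV(\ul X,\ul Y)\to1\qquad\text{and}\qquad\hat\theta_Y-\hat\theta_X\to1\ \text{ in probability.}
\]
\end{theorem}

\begin{rem}
The second conclusion shows that Theorem 2 of \citet{AC} needs an additional hypothesis on the estimator. Its proof applies to $\ul Y$ an expansion of $\hat\theta$ that is known only for i.i.d.\ samples. The estimator in Theorem \ref{thm:counter} is artificial, and for the MLE the step is justified by the consistency that we prove next.
\end{rem}

\section{Consistency of the One-Step Samples}\label{s:main}

We now state our main result. It covers two kinds of samplers, and in both cases we use a standard condition on the model. Conditions said to hold ``near $\theta_0$'' are required on one fixed ball about $\theta_0$.
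\begin{itemize}
\item[(A2)] Near $\theta_0$, the densities are positive on a common set, in which the sampler takes its values. On this set $S(\theta,x)=\nabla_\theta\log f_\theta(x)$ exists, and $E_\theta S(\theta,X)=0$. At $\theta_0$, this is the score in (A1).
\item[(A3)] Near $\theta_0$, the map $(\theta,\alpha)\mapsto S\{\theta,X_\alpha(\omega)\}$ is $C^1$, and its derivative is bounded by an integrable function of $\omega$.
\item[(A4)] We have $\theta=(\alpha,\beta)\in\RR^{p_1}\times\RR^{p_2}$, where either block may be absent. The seed is $\omega=(u,v)$, with $u\sim U(0,1)$ independent of $v$, and
\[
X_\theta(\omega)=\Phi_\alpha\{K_\beta(u),v\},\qquad K_\beta(u)=\min\{k:u\le F_k(\beta)\}.
\]
Here $0=F_0\le F_1\le\cdots$ is the distribution function of a \emph{label} $k=1,2,\dots$, which takes finitely or countably many values, with probabilities $\pi_k>0$ at $\beta_0$. Near $\theta_0$:
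\begin{itemize}
\item each $F_k$ is $C^2$, with first and second derivatives bounded by $c_k$, where $c_0=0$;
\item the map $(\theta,\alpha)\mapsto S\{\theta,\Phi_\alpha(k,v)\}$ is $C^2$, and it and its first two derivatives are bounded by $B_k(v)\ge1$.
\end{itemize}
With $e_k=c_{k-1}+c_k$, we have $\sum_k(\pi_k+e_k^2/\pi_k)\,EB_k(v)^2<\infty$.
\end{itemize}

Assumption (A3) plays the role of the smoothness condition (R4) of \citet{AC}, with an explicit integrable bound. Assumption (A4) describes a discrete draw by inversion, followed by a smooth transformation. With a single label it gives a smooth sampler, and with $\Phi_\alpha(k,v)=k$ it gives a discrete model. The label need not be observed.

\begin{theorem}\label{thm:main}
Assume (A1), (A2), and either (A3) or (A4). Let $\hat\theta$ be the MLE. Then the one-step sample satisfies
\[
\TV(\ul X,\ul Y)\to0,
\]
and $\check\theta_Y=\check\theta_X+o_p(n^{-1/2})$ for every efficient estimator $\check\theta$. Under (A4), we also have $\hat\theta_Y=\hat\theta_X+O_p(n^{-3/4})$.
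\end{theorem}

\begin{rem}[Idea of the proof]
Consistency follows if $\theta^*$ is approximately normal in total variation \emph{given the seeds}. For a smooth sampler, this is a change of variables. For discrete data it is false, since $\theta^*$ is then discrete. However, about $\sqrt n$ labels change between $\ul Z$ and $\ul Y$, and this number fluctuates by about $n^{1/4}$. These fluctuations hide a perturbation of $\theta^*$ that is slightly larger than $1/n$. An argument over dyadic scales shows that such a perturbation already makes $\theta^*$ conditionally normal.
\end{rem}

For smooth samplers, a third moment gives the rate. The first bound below applies to any input $T$, such as a privatized estimate.

\begin{theorem}\label{thm:rate}
Assume (A1), (A2), and (A4) with $\theta=\alpha$, a single label, and $EB_1(v)^3<\infty$. Suppose that for each $\rho>0$, uniformly in $|\theta-\theta_0|\le n^{-1/3}$, the estimator $\hat\theta$ is a solution of the score equation within $\rho$ of $\theta_0$ with $P_\theta^n$-probability $1-O(n^{-1/2})$. Then for every input $T$,
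\[
\TV(\ul X,\ul Y)\le\TV\{\sqrt n(T-\theta_0),N(0,\Sigma)\}+O(n^{-1/2}).
\]
If $T=\hat\theta_X$, then $\TV(\ul X,\ul Y)=O(n^{-1/2})$ and $\hat\theta_Y=\hat\theta_X+O_p(n^{-1})$.
\end{theorem}

On a finite sample space, the fluctuations of the labels also protect the method against the defect seen in Theorem \ref{thm:counter}.

\begin{theorem}\label{thm:finite}
Assume (A1), (A2), and (A4) with $\theta=\beta$ and finitely many labels. Let $T$ and $\hat\theta$ be any two estimators with remainders $o_p(n^{-3/4})$. Then $\TV(\ul X,\ul Y)\to0$ and $\hat\theta_Y=T+O_p(n^{-3/4})$.
\end{theorem}

\section{A Perturbed Method for General Models}\label{s:dither}

Taking $\sigma_n>0$ removes the structural conditions on both the estimator and the sampler. We use one of the following assumptions, of which the second implies the first.
\begin{itemize}
\item[(A5)] As $\theta\to\theta_0$, $\ell\{X_\theta(\omega)\}\to\ell\{X_{\theta_0}(\omega)\}$ in probability.
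\item[(A6)] Near $\theta_0$, we have $E|\ell\{X_\theta(\omega)\}-\ell\{X_{\theta'}(\omega)\}|^2\le C|\theta-\theta'|$, and $m(\theta)=E_\theta\ell(X)$ is $C^2$.
\end{itemize}

\begin{theorem}\label{thm:dither}
Assume (A1). Let $T$ and $\hat\theta$ be efficient, and let $\sigma_n=o(n^{-1/2})$. In each of the following cases, $\TV(\ul X,\ul Y)\to0$ and $\check\theta_Y=T+o_p(n^{-1/2})$ for every efficient $\check\theta$.
\begin{enumerate}
\item (A5) holds and $\sigma_n\ge\sigma_n^0$. Here $\sigma_n^0=o(n^{-1/2})$ is a sequence depending on the model, the sampler, the estimators and $\theta_0$.
\item (A6) holds, $n\sigma_n\to\infty$, and both estimators have remainders $o_p(\sigma_n)$.
\end{enumerate}
\end{theorem}

The MLE typically has remainder $O_p(1/n)$, and then $\sigma_n=(\log n)/n$ is an explicit choice in part 2.

\begin{rem}[Every model has a suitable sampler]
On a Polish sample space, (A5) holds whenever $X_\theta(\omega)\to X_{\theta_0}(\omega)$ in probability. Indeed, by Lusin's theorem $\ell$ is continuous on a compact set of $P_0$-probability close to one, and $P_\theta\to P_0$ in total variation by (A1). On the real line, the quantile function is such a sampler. Every Polish space is Borel isomorphic to a Borel subset of the line, so (A5) places no restriction on the model.
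\end{rem}

\begin{rem}[Differential privacy]
Algorithm 1 sees the data only through $T$, so $\ul Y$ inherits any differential privacy guarantee of $T$. Thus, whenever a private efficient estimator exists (see \citealp{Smith}), $n$ confidential records yield $n$ private records that are asymptotically indistinguishable from an i.i.d.\ sample.
\end{rem}

\section{Examples}\label{s:ex}

\subsection{Continuous, discrete and mixed models}

The Burr XII distribution with parameters $(c,k)$ has the quantile sampler $(e^{v/k}-1)^{1/c}$, where $v$ is standard exponential. The score and its derivatives are bounded by a polynomial in $|\log x|$. The logarithm of the sampler and its derivatives are bounded by a polynomial in $v+|\log v|$. Hence (A4) holds with a single label and with all moments finite. Theorem \ref{thm:main} then explains the Kolmogorov--Smirnov experiment of \citet{AC}.

A log-linear model satisfies (A4) when each record is drawn by inversion. Its MLE is locally a smooth function of the cell frequencies. If we first add Laplace noise of fixed scale to the cell counts, the remainder is still $O_p(1/n)$. By Theorem \ref{thm:finite}, the unmodified method therefore gives consistent, differentially private contingency tables. The Poisson model satisfies (A4) too, since $c_k\le C^k/k!$, $\pi_k\ge C^{-k}/k!$ and $B_k\le Ck$ for some $C$.

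For a finite normal mixture with nonsingular information, let $\beta$ be the weights and let $\Phi_\alpha(k,v)=\mu_k+s_kv$ with $v\sim N(0,1)$. Then (A4) holds with $B_k$ a polynomial in $|v|$. The censored normal sampler $\max(0,\theta+v)$ is not of this form. It does satisfy (A6), because $\ell$ is Lipschitz apart from one jump, which is crossed with probability $O(|\theta-\theta'|)$.

\subsection{Sharpness}

None of the orders in Theorems \ref{thm:main}--\ref{thm:finite} can be improved, nor can the condition $n\sigma_n\to\infty$ in Theorem \ref{thm:dither}. Part 3 below also shows that Theorem \ref{thm:main} needs some structure in the sampler beyond continuity.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item For the exponential distribution with mean $\theta$, the quantile sampler and the MLE, we have $\liminf\sqrt n\,\TV(\ul X,\ul Y)>0$. Also, $n(\hat\theta_Y-\hat\theta_X)$ has a nondegenerate limit.
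\item For the Bernoulli model with $X_\theta(u)=1\{u\le\theta\}$ and the MLE, $n^{3/4}(\hat\theta_Y-\hat\theta_X)$ has a nondegenerate limit. If instead $\hat\theta(\ul x)=\bar x+n^{-3/4}\sin(n^{3/4}\bar x)$, then $\liminf\TV(\ul X,\ul Y)>0$.
\item The model $N(\theta,1)$ has a sampler that is continuous in $\theta$ and satisfies (A6), such that with the MLE, $\limsup\TV(\ul X,\ul Y)>0$ for every $\sigma_n=O(1/n)$, including $\sigma_n=0$.
\end{enumerate}
\end{prop}

\section{Discussion}\label{s:disc}

With the MLE and the usual smooth or inversion samplers, the one-step method produces data that cannot asymptotically be distinguished from a real sample. With other efficient estimators or rougher samplers it can fail, and adding a small perturbation to $\theta^*$ prevents the failure.

Several questions remain. We have not determined the rate in total variation for discrete data. For the unmodified method, we have not treated censoring, rejection samplers, or models in which the same parameter moves both the label and the continuous part; for these we rely on Theorem \ref{thm:dither}. Finally, our results are pointwise in $\theta_0$, with $p$ fixed and the model correctly specified.

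\bigskip
\centerline{\bf Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Background on Local Asymptotics}

Write $\theta_t=\theta_0+t/\sqrt n$, and define
\[
\ul Y(t)=(X_{\theta_t}(\omega_i))_{i=1}^n,\qquad L(t)=\Delta_n\{\ul Y(t)\}.
\]
Define $\ul X(t)$ in the same way from an independent vector of seeds $\ul{\tilde\omega}$. We may assume that $\ul X=\ul X(0)$. Put
\[
G_n=\sqrt n(T-\theta_0),\qquad H_n=\sqrt n(2T-\hat\theta_Z-\theta_0),\qquad \delta_n=\sqrt n\sigma_n .
\]
Then $\ul Z=\ul Y(G_n)$ and $\ul Y=\ul Y(H_n+\delta_nW)$. Let $\xi\sim N(0,\Sigma)$ be independent of everything else, and let $\phi$ be its density. For random vectors $H$ and $H'$, put $\TVo(H,H')=\TV\{(\ul\omega,H),(\ul\omega,H')\}$. Let $[t]_R$ be the projection of $t$ onto the centered ball of radius $R$. Constants $C$ may change from line to line, and $n$ is always assumed large.

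We use three standard facts. The first is Theorem 7.2 and Examples 6.5 and 6.7 of \citet{vdV}. The second follows directly from (A1), and the third from the distance between two normal laws.
\begin{itemize}
\item[(F1)] Let $\Lambda_t=dP_{\theta_t}^n/dP_0^n$. Under $P_0^n$, we have $\log\Lambda_t=t^\top I\Delta_n-t^\top It/2+o_p(1)$. If $t_n\to t$, then $P^n_{\theta_{t_n}}$ is contiguous to $P_0^n$. Under $P^n_{\theta_{t_n}}$, for centered $g\in L^2(P_0)$, the sum $n^{-1/2}\sum_ig(X_i)$ converges in law to $N\{E_0(gS^\top)t,\mathrm{Var}_0\,g\}$, where $S=S(\theta_0,X)$.
\item[(F2)] For bounded $g$, the map $\theta\mapsto E_\theta g$ has derivative $E_0(gS^\top)$ at $\theta_0$. Also, $\TV(P_{\theta_t}^n,P_0^n)\le C|t|$.
\item[(F3)] If $W$ is independent of $(\ul\omega,H,H')$, then $\TVo(H+rW,H'+rW)\le E\min(1,|H-H'|/r)$.
\end{itemize}
When $T$ is efficient, $G_n$ is tight and independent of $\ul\omega$. By contiguity, any $o_p$ or $O_p$ statement about a statistic of $\ul X$ then also holds for $\ul Z$.

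\section{Proofs and Technical Lemmas}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write the sampler as $\theta+v$ with $v\sim N(0,1)$. Let $d_j(x)=\lfloor3^jx\rfloor\bmod3$ be the ternary digits of $x$. Let $N$ be the set of reals in which the digit 1 has limiting frequency $5/9$. It is a Lebesgue null set. Put
\[
\ep(x)=\sum_{j>n}3^{-j}1\{d_j(x)\ge1\},\qquad\hat\theta(\ul x)=\bar x-\ep(\bar x)+1\{\bar x\in N\},
\]
projected onto $\Theta$. This estimator is almost surely within $3^{-n}$ of the MLE, so it is efficient.

With probability tending to one, no projection occurs. Then $T=\bar X-\ep(\bar X)$, $\bar Z=T+\bar v$ and $\hat\theta_Z=\bar Z-\ep(\bar Z)$, so
\[
\bar Y=2T-\hat\theta_Z+\bar v=T+\ep(\bar Z).
\]
For $j>n$, the $j$th digit of $T$ is $1\{d_j(\bar X)=2\}$. The addition has no carries, so almost surely
\[
d_j(\bar Y)=1\{d_j(\bar X)=2\}+1\{d_j(\bar Z)\ge1\},\qquad j>n.
\]
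The pair $(\bar X,\bar Z)$ has a density on $\RR^2$. By the strong law, each of the nine pairs of digits therefore has frequency $1/9$ almost surely. Five of the pairs give $d_j(\bar Y)=1$. Hence $P(\bar Y\in N)\to1$, while $P(\bar X\in N)=0$. Both conclusions follow.
\end{proof}

The next three lemmas use no special structure of the sampler. Lemma \ref{lem:shift} shows that moving the parameter translates the score.

\begin{lemma}\label{lem:shift}
Under (A1) and (A5), we have $L(t_n)-L(0)-t_n=o_p(1)$ for every bounded sequence $t_n$. Under (A6), we have $m'(\theta_0)=\Id$, and for each $R\ge1$ the process $D(t)=L([t]_R)-[t]_R$ satisfies
\begin{equation}\label{eq:holder}
E|D(t)-D(t')|\le C_R\,n^{-1/4}|t-t'|^{1/2}\qquad\text{for all }t,t'.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t_n\to t$. Split $\ell=\ell_M+\ell^M$, where $\ell_M=[\ell]_M-E_0[\ell]_M$. The contribution of $\ell_M$ to $L(t_n)-L(0)$ has variance tending to zero, by (A5) and bounded convergence. Its mean tends to $E_0(\ell_MS^\top)t$ by (F2). By (F1), the contributions of $\ell^M$ to $L(t_n)$ and to $L(0)$ are each asymptotically normal, with means and variances that vanish as $M\to\infty$. Since $E_0(\ell_MS^\top)\to E_0(\ell S^\top)=\Id$, the first claim follows.

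Under (A6), $L(t)-L(0)$ has variance tending to zero and mean tending to $m'(\theta_0)t$. Hence $m'(\theta_0)=\Id$. For $|t|,|t'|\le R$, the increment $D(t)-D(t')$ has variance at most $Cn^{-1/2}|t-t'|$ and mean $O(Rn^{-1/2}|t-t'|)$. This gives \eqref{eq:holder}, because the projection is 1-Lipschitz.
\end{proof}

If $T$ and $\hat\theta$ are efficient, then conditioning on $G_n$ gives
\begin{equation}\label{eq:H}
H_n=2G_n-L(G_n)+o_p(1)=G_n-L(0)+o_p(1).
\end{equation}
This suggests comparing $H_n$ with $H^\circ=\xi-L(0)$. We call a sequence of random vectors $H$ \emph{diffuse} if $\TVo(H,H^\circ)\to0$.

\begin{lemma}\label{lem:diffuse}
Assume (A1) and (A5), and let $H$ be diffuse. Then $\TV\{\ul Y(H),\ul X\}\to0$ and $L(H)-L(0)-H=o_p(1)$. Under (A6), the last quantity is $O_p(n^{-1/4})$.
\end{lemma}

\begin{proof}
It suffices to treat $H=H^\circ$, whose density given the seeds is $\phi\{h+L(0)\}$. For each $h$, Lemma \ref{lem:shift} gives $E|\phi\{h+L(0)\}-\phi\{L(h)\}|\to0$. By (F1), under $P_0^n$,
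\[
\phi(\Delta_n)\Lambda_h=\phi(h-\Delta_n)\,e^{o_p(1)},
\]
so $E_0\{\phi(h-\Delta_n)-\phi(\Delta_n)\Lambda_h\}_+\to0$. Fix $R$. By bounded convergence, uniformly over measurable sets $A$,
\begin{align*}
P\{\ul Y(H^\circ)\in A\}&\ge\int_{|h|\le R}E\big[1_A\{\ul Y(h)\}\,\phi\{L(h)\}\big]\,dh-o(1)\\
&\ge\int_{|h|\le R}E_0\{1_A\,\phi(\Delta_n)\Lambda_h\}\,dh-o(1)\\
&\ge\int_{|h|\le R}E_0\{1_A\,\phi(h-\Delta_n)\}\,dh-o(1)\\
&\ge P_0^n(A)-P(|\Delta_n(\ul X)+\xi|>R)-o(1).
\end{align*}
Letting $R\to\infty$ proves the first claim. Next, for any $\eta>0$,
\[
P\{|L(H^\circ)-L(0)-H^\circ|>\eta,\ |H^\circ|\le R\}\le\phi(0)\int_{|h|\le R}P\{|L(h)-L(0)-h|>\eta\}\,dh.
\]
The remaining claims follow from Lemma \ref{lem:shift} and the tightness of $H^\circ$.
\end{proof}

\begin{lemma}\label{lem:dither}
Assume (A1). Let $T$ and $\hat\theta$ be efficient, and let $\delta_n\to0$.
\begin{enumerate}
\item Under (A5), $\lim_{r\downarrow0}\limsup_n\TVo(H_n+rW,H^\circ)=0$. Moreover, there is a sequence $\delta_n^0\to0$ such that $H_n+\delta_nW$ is diffuse whenever $\delta_n\ge\delta_n^0$.
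\item Under (A6), suppose that $\sqrt n\delta_n\to\infty$ and that both remainders are $o_p(\delta_n/\sqrt n)$. Then $H_n+\delta_nW$ is diffuse, and $L(H_n+\delta_nW)=G_n+O_p(n^{-1/4}+\delta_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_n\to r>0$. By \eqref{eq:H}, (F3), and the independence of $G_n$ and $\ul\omega$,
\begin{equation}\label{eq:coarse}
\TVo(H_n+r_nW,H^\circ)=\TV(G_n+r_nW,\xi)+o(1)\to\tau(r):=\TV(\xi+rW,\xi).
\end{equation}
The limit follows from (F3) and a Skorohod coupling of $G_n$ with $\xi$. Since $\tau(r)\to0$ as $r\to0$, a diagonal argument gives $\delta_n^0\to0$ such that $H_n+\delta_n^0W$ is diffuse. Adding further independent normal noise with vanishing variance preserves diffuseness, because it changes the law of $\xi$ by $o(1)$. This proves part 1.

For part 2, fix $R\ge1$. Let $\tilde D$ be the copy of $D$ built from $\ul{\tilde\omega}$, and set
\[
G(a)=a+\tilde D(a),\qquad H(a)=G(a)-D\{G(a)\}.
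\]
For $|a|\le R$, we have $G(a)=\Delta_n\{\ul X(a)\}$. By (F2) and data processing,
\begin{equation}\label{eq:lip}
\TVo\{H(a),H(0)\}\le C|a|,
\end{equation}
and this bound is trivial for $|a|>R$ if $C\ge1$.

Let $n^{-1/2}\le r\le1$, and let $A=\sqrt3\,rW'$ for an independent copy $W'$ of $W$. By \eqref{eq:holder},
\[
E|G(A)-G(0)-A|\le C_Rn^{-1/4}r^{1/2}\le C_Rr.
\]
Apply \eqref{eq:holder} again, conditionally on $G(A)$ and $G(0)$, and use Jensen's inequality. This gives
\[
E|H(A)-H(0)-A|\le C_Rn^{-1/4}r^{1/2}.
\]
Now $2rW$ has the law of $A+rW$. Compare $H(0)+A+rW$ with $H(A)+rW$ by (F3), and the latter with $H(0)+rW$ by \eqref{eq:lip}. We obtain
\[
\TVo\{H(0)+2rW,\ H(0)+rW\}\le C_R(n^{-1/4}r^{-1/2}+r).
\]
Fix $\ep\in(0,1)$, and choose $r_n=2^{j_n}\delta_n\in(\ep/2,\ep]$ with $j_n$ an integer. Summing over $r=\delta_n,2\delta_n,\dots,r_n/2$ gives
\begin{equation}\label{eq:tele}
\TVo\{H(0)+r_nW,\ H(0)+\delta_nW\}\le C_R\{(\sqrt n\delta_n)^{-1/2}+\ep\}.
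\end{equation}

It remains to replace $H(0)$ by $H_n$. On the event $|G_n|\le R$, the assumption on the remainders gives
\begin{equation}\label{eq:HD}
H_n=G_n-D(G_n)+o_p(\delta_n).
\end{equation}
It also gives $G_n-G(0)=o_p(\delta_n)$. By \eqref{eq:holder},
\[
D(G_n)-D\{G(0)\}=o_p(n^{-1/4}\delta_n^{1/2})=o_p(\delta_n).
\]
So $H_n-H(0)=o_p(\delta_n)$ on this event. Combining (F3), \eqref{eq:coarse} and \eqref{eq:tele},
\[
\limsup_n\TVo(H_n+\delta_nW,H^\circ)\le2P(|\xi|\ge R)+C_R\,\ep+\sup_{r\le\ep}\tau(r).
\]
Let $\ep\to0$ and then $R\to\infty$ to obtain diffuseness. Finally, \eqref{eq:holder} and \eqref{eq:HD} give $H_n=G_n-L(0)+O_p(n^{-1/4}+\delta_n)$. The last claim now follows from Lemma \ref{lem:diffuse}.
\end{proof}

For the unmodified method we need three more lemmas. They concern changes of variables, the smoothness of the MLE, and the labels.

\begin{lemma}\label{lem:cov}
Let $\zeta$ have a positive density $q_0$ on $\RR^p$. Let $\chi$ be $C^1$ on an open ball $U$, with $|\chi'-\Id|\le1/2$. For every measurable $q\ge0$ and every Borel set $A$,
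\[
P\{\zeta\in U,\ \chi(\zeta)\in A\}\le\int_Aq+E\left[1_U(\zeta)\min\left\{1,\left|\log\frac{q\{\chi(\zeta)\}\det\chi'(\zeta)}{q_0(\zeta)}\right|\right\}\right].
\]
In particular, let $\chi_n$ be random maps independent of $W$, with $\chi_n(0)=0$. Suppose that on each bounded ball they are $C^1$ with probability tending to one, and $\sup|\chi_n'-\Id|=o_p(1)$. Then, conditionally on $\chi_n$, the distance $\TV\{\chi_n(W),W\}$ is $o_p(1)$.
\end{lemma}

\begin{proof}
The map $\chi$ is injective on $U$. On the event $\zeta\in U$, the vector $\chi(\zeta)$ therefore has the subprobability density $q_1$ given by $q_1\circ\chi=q_0/\det\chi'$. Now use $q_1\le q+q_1(1-q/q_1)_+$ and $(1-z)_+\le\min(1,|\log z|)$. For the last claim, take $q=q_0$ and a large ball $U$.
\end{proof}

For a small $\rho>0$, define $\tilde\theta(\ul x)$ to be the solution of the score equation within $\rho$ of $\theta_0$ if there is exactly one, and $\theta_0$ otherwise. Put $\tilde g=\sqrt n(\tilde\theta-\theta_0)$. For $a\in\RR^{p_1}$ and $b\in\RR^{p_2}$, define
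\[
\psi_b(a)=\tilde g\{\ul Y(a,b)\},\qquad\Psi(w,a)=n^{-1/2}\,\Sigma\sum_iS\{\theta_w,X_{\theta_{(a,b)}}(\omega_i)\}.
\]
Let $J$ be the matrix of the map $a\mapsto(a,0)$. When there is no block $\beta$, as under (A3), we have $J=\Id$ and we drop $b$.

\begin{lemma}\label{lem:root}
Assume (A1) and (A2). For sufficiently small $\rho$, the following hold.
\begin{enumerate}
\item (A4) implies (A6). Under (A4), uniformly for bounded $b$, there are a variable $V\ge1$ with $EV^2\le C$ and an event $\mathcal E$ with $P(\mathcal E)\to1$, such that the following hold on $\mathcal E$. We have $|\Psi(0,0)|\le V\le n^{1/6}$. For $|a|,|w|\le4n^{1/6}$, the solution defining $\psi_b(a)$ exists and is unique, $\psi_b$ is $C^1$, and
\begin{align}
\Psi(w,a)&=\Psi(0,0)-w+Ja+O\{n^{-1/2}(V+|w|+|a|)^2\},\label{eq:Psi}\\
\psi_b(a)&=\Psi(0,0)+Ja+O\{n^{-1/2}(V+|a|)^2\},\label{eq:psi}\\
\psi_b'(a)&=J+O\{n^{-1/2}(V+|a|)\}.\label{eq:dpsi}
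\end{align}
The implied constants are not random. With a single label and $EB_1^3<\infty$, we have $EV^3\le C$ and $P(\mathcal E^c)=O(n^{-1/2})$.
\item (A3) implies (A5). Under (A3), on each bounded ball, with probability tending to one the solution exists and is unique and $\psi$ is $C^1$. Moreover, $\sup|\psi'-\Id|=o_p(1)$ on the ball, and $\psi(0)=L(0)+o_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (A4). Since $2e_k\le\pi_k+e_k^2/\pi_k$, we have $\sum_k(\pi_k+e_k)EB_k^2<\infty$. Also,
\[
P(K_\beta=k)\le\pi_k+Ce_k,\qquad P(K_\beta=k\ne K_{\beta'})\le e_k|\beta-\beta'|.
\]
The increment of $\ell\{X_\theta(\omega)\}$ is at most $CB_{K_\beta}|\alpha-\alpha'|$ if the two labels agree. Otherwise it is at most $C(B_{K_\beta}+B_{K_{\beta'}})$. This gives the inequality in (A6). The series
\[
M(\theta',\theta):=E\,S\{\theta',X_\theta(\omega)\}=\sum_k\{F_k(\beta)-F_{k-1}(\beta)\}\,E\,S\{\theta',\Phi_\alpha(k,v)\}
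\]
can be differentiated twice term by term. So $m=\Sigma M(\theta_0,\cdot)$ is $C^2$, and (A6) holds. By Lemma \ref{lem:shift}, $\partial_\theta M=I$ at $(\theta_0,\theta_0)$. Since $M(\theta,\theta)=0$, we have $\partial_{\theta'}M=-I$ there.

Put
\[
V=1+|\Psi(0,0)|+\sqrt n\,|\partial_w\Psi(0,0)+\Id|+\sqrt n\,|\partial_a\Psi(0,0)-J|.
\]
Each random term is the norm of a centered and normalized i.i.d.\ sum plus a bounded mean. Hence $EV^2\le C$. With a third moment, $EV^3\le C$ by the Marcinkiewicz--Zygmund inequality. Let $\bar B$ be the average of $B_k(v_i)$ at the $n$ labels, and let
\[
\mathcal E=\{V\le n^{1/6},\ \bar B\le E\bar B+1\}.
\]
The bounds on $P(\mathcal E^c)$ follow from Markov's and Chebyshev's inequalities.

On $\mathcal E$, the second derivatives of $\Psi$ are $O(n^{-1/2})$. Therefore
\[
|\partial_w\Psi+\Id|+|\partial_a\Psi-J|\le Cn^{-1/2}(V+|w|+|a|)
\]
while the parameters stay near $\theta_0$. Integrating gives \eqref{eq:Psi}, in fact for all $|w|\le\rho\sqrt n$. Choose $\rho\le1/(4C)$. For $|a|\le4n^{1/6}$, the map $w\mapsto w+\Psi(w,a)$ is then a $\tfrac12$-contraction of the ball $|w|\le\rho\sqrt n$ into itself. Its unique fixed point $\psi_b(a)$ has norm at most $2|\Psi(0,a)|\le2(V+2|a|)$. Substituting it in \eqref{eq:Psi} gives \eqref{eq:psi}. The implicit function theorem gives $\psi_b'=-(\partial_w\Psi)^{-1}\partial_a\Psi$, and hence \eqref{eq:dpsi}.

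Now assume (A3). Then (A5) holds by continuity, and $M$ is $C^1$. By dominated convergence and the law of large numbers, $\partial_w\Psi$ and $\partial_a\Psi$ are uniformly within any given $\ep$ of $\Sigma\,\partial_{\theta'}M(\theta_0,\theta_0)$ and $\Sigma\,\partial_\theta M(\theta_0,\theta_0)$ on $|w|,|a|\le\rho_\ep\sqrt n$, with probability tending to one, for some $\rho_\ep>0$. In particular, $L(t)-L(0)\to\Sigma\,\partial_\theta M(\theta_0,\theta_0)t$ in probability. As before, Lemma \ref{lem:shift} and $M(\theta,\theta)=0$ identify the two matrices as $-\Id$ and $\Id$. The same contraction argument proves part 2.
\end{proof}

It follows that the MLE equals $\tilde\theta$ with probability tending to one and is efficient. Under (A4), its remainder is $O_p(1/n)$.

\begin{lemma}\label{lem:label}
Assume (A1), (A2) and (A4), and let $T$ and $\hat\theta$ be efficient. Write $W=(W_1,W_2)$ in the blocks of $\theta$, and put $H_n'=H_n+(0,\delta_nW_2)$. Suppose that $\delta_n=O(n^{-1/2})$, or that there are finitely many labels and $\delta_n=o(n^{-1/4})$. Then
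\[
\TV\big[\{G_n,\ul Y(H_n)\},\{G_n,\ul Y(H_n')\}\big]\to0.
\]
\end{lemma}

\begin{proof}
Let $b_0,b_1,b_2$ be the $\beta$ blocks of $T$, $\theta_{H_n}$ and $\theta_{H_n'}$. By tightness, it suffices to fix $R$ and work on the event that all three are within $r=R/\sqrt n$ of $\beta_0$.

\emph{Step 1: labels move by at most one.} Call $k$ \emph{thin} if $\pi_k\le8re_k$, and put
\[
\mathcal C_k=[F_{k-1}(\beta_0)-c_{k-1}r,\ F_k(\beta_0)+c_kr].
\]
Let $b,b'$ be within $r$ of $\beta_0$. If $K_b(u)=k$, then $u\in\mathcal C_k$. If $K_b(u)<k<K_{b'}(u)$, then $F_k(b')<u\le F_{k-1}(b)$, so $k$ is thin and again $u\in\mathcal C_k$. For thin $k$, the length of $\mathcal C_k$ is at most $9e_kr\le72r^2e_k^2/\pi_k$. The probability that some $u_i$ lies in some thin $\mathcal C_k$ is therefore at most
\[
72R^2\sum_{k\text{ thin}}e_k^2/\pi_k,
\]
which tends to zero by dominated convergence. Outside this event, no label $k_i=K_{b_0}(u_i)$ is thin, and for $l=1,2$,
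\[
K_{b_l}(u_i)=k_i+s_{il},\qquad\text{where }s_{il}=\mathrm{sign}\{K_{b_l}(u_i)-k_i\}.
\]

\emph{Step 2: a Hellinger bound.} Condition on the labels $k_i$ and on all sources of randomness other than the $u_i$. This determines $G_n$, $H_n$ and $H_n'$. The $u_i$ are now independent and uniform on the intervals $(F_{k_i-1}(b_0),F_{k_i}(b_0)]$. By Step 1, it suffices to compare the conditional laws of $(s_{i1})_i$ and $(s_{i2})_i$ when no $k_i$ is thin.

Put $q_k=F_k(b_0)-F_{k-1}(b_0)$ and $x_{jl}=F_j(b_l)-F_j(b_0)$. If $k_i=k$ is not thin, then $q_k\ge7e_kr$, and
\[
P(s_{il}=-1)=(x_{k-1,l})_+/q_k,\qquad P(s_{il}=1)=(x_{kl})_-/q_k .
\]
These two probabilities sum to at most $2/7$. For $y,y'\le1/2$, we have $|\sqrt{1-y}-\sqrt{1-y'}|\le|\sqrt y-\sqrt{y'}|$. So the outcome $0$ contributes no more to the squared Hellinger distance than the other two outcomes together. Checking signs, we also have
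\[
\big(\sqrt{(x_{j1})_\pm}-\sqrt{(x_{j2})_\pm}\,\big)^2\le\gamma_j:=\min\{|x_{j1}-x_{j2}|,\ |x_{j1}-x_{j2}|^2/|x_{j1}|\}.
\]
The squared Hellinger distance is subadditive over products and dominates $\TV^2$. Hence the squared conditional distance is at most
\begin{equation}\label{eq:hell}
2\sum_k\frac{N_k}{nq_k}\,(n\gamma_{k-1}+n\gamma_k),\qquad N_k=\#\{i:k_i=k\}.
\end{equation}

\emph{Step 3: the bound tends to zero.} We have $E\{N_k/(nq_k)\mid T\}\le1$. Fix $j$. If $\nabla F_j(\beta_0)\ne0$, then by \eqref{eq:H}, $\sqrt n\,x_{j1}$ has a nondegenerate normal limit. The second term in the minimum then gives $n\gamma_j=O_p(\sqrt n\delta_n^2)$. If $\nabla F_j(\beta_0)=0$, then $|\nabla F_j|\le c_jr$ on the ball, and the first term gives $n\gamma_j=O_p(\delta_n)$. Thus each term of \eqref{eq:hell} is $o_p(1)$, which settles the finite case.

If $\delta_n=O(n^{-1/2})$, then $n\gamma_j\le Cc_j|W_2|$ for all $j$. The terms with $k>k_0$ are then bounded by a variable with expectation at most $C\sum_{k>k_0}e_k$. This is small when $k_0$ is large.
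\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace the MLE by $\tilde\theta$ in Algorithm 1, since they agree on $\ul X$ and $\ul Z$ with probability tending to one. We will show that
\begin{equation}\label{eq:goal}
\TV(\ul X,\ul Y)\to0\qquad\text{and}\qquad\Delta_n(\ul Y)=G_n+o_p(1),
\end{equation}
with $O_p(n^{-1/4})$ in place of $o_p(1)$ under (A4). The first statement transfers the expansion of any estimator from $\ul X$ to $\ul Y$. The theorem then follows from the second.

\emph{Under (A3).} Put $G(a)=\tilde g\{\ul X(a)\}$ and $H(a)=2G(a)-\psi\{G(a)\}$, so that $H(0)=H_n$. Lemma \ref{lem:root}, applied to both vectors of seeds, gives $H'(a)=\Id+o_p(1)$ uniformly on bounded sets. Fix $\delta>0$. By (F2),
\[
\TVo\{H(\delta W),H_n\}\le C\delta.
\]
Apply Lemma \ref{lem:cov} to $\chi_n(w)=\{H(\delta w)-H(0)\}/\delta$, conditionally on both vectors of seeds. This gives
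\[
\TVo\{H(\delta W),H_n+\delta W\}\to0.
\]
Let $\delta\to0$ and use part 1 of Lemma \ref{lem:dither}. We find that $H_n$ is diffuse. Lemma \ref{lem:diffuse} and \eqref{eq:H} now give \eqref{eq:goal}.

\emph{Under (A4).} Lemma \ref{lem:label} holds with $\delta_n=\lambda/\sqrt n$ for each fixed $\lambda$. By a diagonal argument, its conclusion holds for some $\delta_n\le n^{-1/4}$ with $\sqrt n\delta_n\to\infty$. The remainder of $\tilde\theta$ is $O_p(1/n)$, so part 2 of Lemma \ref{lem:dither} applies to this $\delta_n$. We make three replacements, each of which changes the joint law of the input and the output by $o(1)$ in total variation. Steps that concern an absent block are omitted.

First, by Lemma \ref{lem:label}, we add $(0,\delta_nW_2)$ to $H_n$.

Second, by (F2), we replace the data $\ul X$ by $\ul X(A,0)$, where $A=\delta_nW_1$. Write
\[
G(a)=(G_1(a),G_2(a))=\tilde g\{\ul X(a,0)\}.
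\]
The input is now $G(A)$. By \eqref{eq:dpsi}, $G'(a)=J+O_p(n^{-1/2})$ uniformly on $|a|\le1$. In particular, $G_2(A)-G_2(0)=O_p(n^{-1/2}\delta_n)$.

Third, we compute the labels of $\ul Z$ at $G_2(0)$ instead of $G_2(A)$. This changes $\beta$ by $O_p(\delta_n/n)$. Given $\ul{\tilde\omega}$ and $A$, the probability that any label changes is at most $n\sum_kc_k\cdot O_p(\delta_n/n)=o_p(1)$.

After these replacements, we have
\begin{equation}\label{eq:replace}
\TV\big[(G_n,\ul Y),\{G(A),\ul Y(H^\sharp)\}\big]\to0,
\end{equation}
where
\[
H^\sharp=H(A)+(0,\delta_nW_2),\qquad H(a)=2G(a)-\psi_{G_2(0)}\{G_1(a)\}.
\]
Here $G(0)=G_n$ and $H(0)=H_n$. The vector $G_2(0)$ is tight and independent of $\ul\omega$, so \eqref{eq:dpsi} applies conditionally on it. Uniformly on $|a|\le1$, we obtain $H'(a)=2J-J+o_p(1)=J+o_p(1)$. Thus Lemma \ref{lem:cov} applies to
\[
\chi_n(w_1,w_2)=\{H(\delta_nw_1)-H(0)\}/\delta_n+(0,w_2).
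\]
It shows that, given both vectors of seeds, the distance between $H^\sharp$ and $H_n+\delta_nW$ is $o_p(1)$. By part 2 of Lemma \ref{lem:dither}, $H^\sharp$ is diffuse, and
\[
L(H^\sharp)=G_n+O_p(n^{-1/4})=G(A)+O_p(n^{-1/4}).
\]
Lemma \ref{lem:diffuse} and \eqref{eq:replace} now give \eqref{eq:goal} with the stated order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
First run the method with the exactly normal input $G_n=\xi$, and call the output $\ul Y^\xi$. Let $U=\{g:|g|<n^{1/6}\}$ and $\chi(g)=2g-\psi(g)$. Outside an event of probability $O(n^{-1/2})$, the event $\mathcal E$ holds, $\xi\in U$, and $\hat\theta_Z=\tilde\theta(\ul Z)$. Then $\ul Y^\xi=\ul Y\{\chi(\xi)\}$.

Work on $\mathcal E$. For $g\in U$, put $h=\chi(g)$ and $\eta=V+|g|$. Since $\Psi(0,t)=L(t)$, Lemma \ref{lem:root} gives $|h|\le3n^{1/6}$, $|h|=O(\eta)$, and
\begin{gather*}
h+L(0)=g+O(\eta^2/\sqrt n),\qquad\chi'(g)=\Id+O(\eta/\sqrt n),\\
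h-L(h)=-L(0)+O(\eta^2/\sqrt n).
\end{gather*}
Integrating the score along the segment from $\theta_0$ to $\theta_h$ and using \eqref{eq:Psi},
\[
\log\Lambda_h\{\ul Y(h)\}=\int_0^1h^\top I\,\Psi(sh,h)\,ds=h^\top I\{L(0)+h/2\}+O(\eta^3/\sqrt n).
\]
Define
\[
q(t)=1\{|t|\le3n^{1/6}\}\,\frac{\phi\{t-L(t)\}}{\Lambda_t\{\ul Y(t)\}}.
\]
Completing the square gives
\[
\log q(h)=\log\phi\{h+L(0)\}+O(\eta^3/\sqrt n)=\log\phi(g)+O(\eta^3/\sqrt n).
\]
Apply Lemma \ref{lem:cov} conditionally on the seeds, with $\zeta=\xi$, and use $E(V+|\xi|)^3\le C$. Uniformly over measurable sets $A$,
\begin{align*}
P(\ul Y^\xi\in A)&\le\int E\big[1_A\{\ul Y(t)\}\,q(t)\big]\,dt+O(n^{-1/2})\\
&\le\int E_0\{1_A\,\phi(t-\Delta_n)\}\,dt+O(n^{-1/2})=P_0^n(A)+O(n^{-1/2}).
\end{align*}
Hence $\TV(\ul Y^\xi,\ul X)=O(n^{-1/2})$. For a general input, data processing gives $\TV(\ul Y,\ul Y^\xi)\le\TV(G_n,\xi)$. This proves the first claim.

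Next, on $\mathcal E$ and for $g\in U$,
\begin{equation}\label{eq:comp}
(\psi\circ\chi)(g)=g+O(\eta^2/\sqrt n),\qquad(\psi\circ\chi)'(g)=\Id+O(\eta/\sqrt n).
\end{equation}
Lemma \ref{lem:cov} with $q=\phi$ therefore gives $\TV\{\tilde g(\ul Y^\xi),\xi\}=O(n^{-1/2})$. By what we have just proved, the same bound holds with $\ul X$ in place of $\ul Y^\xi$. Since $\hat\theta_X=\tilde\theta(\ul X)$ with probability $1-O(n^{-1/2})$, the input $T=\hat\theta_X$ satisfies $\TV(G_n,\xi)=O(n^{-1/2})$. Thus $\TV(\ul X,\ul Y)=O(n^{-1/2})$.

It follows that $\hat\theta_Y=\tilde\theta(\ul Y)$ with probability tending to one. Evaluating \eqref{eq:comp} at $g=G_n$ gives $\hat\theta_Y=\hat\theta_X+O_p(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $\delta_n=o(n^{-1/4})$ such that $\sqrt n\delta_n\to\infty$ and both remainders are $o_p(\delta_n/\sqrt n)$. Since $W_2=W$, Lemma \ref{lem:label} lets us replace $H_n$ by $H_n+\delta_nW$. Part 2 of Lemma \ref{lem:dither} and Lemma \ref{lem:diffuse} then give $\TV(\ul X,\ul Y)\to0$ and $\Delta_n(\ul Y)=G_n+O_p(n^{-1/4})$. The expansion of $\hat\theta$ transfers to $\ul Y$, which proves the last claim.
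\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dither}]
Take $\sigma_n^0=\delta_n^0/\sqrt n$. In both cases, Lemma \ref{lem:dither} shows that $H_n+\delta_nW$ is diffuse. Lemma \ref{lem:diffuse} and \eqref{eq:H} give \eqref{eq:goal}, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\emph{Part 1.} By scaling, take $\theta_0=1$. The sampler is $\theta v$ with $v$ standard exponential. Outside an event of exponentially small probability, no projection occurs. Then $\theta^*=\bar X(2-\bar v)$ and
\[
\bar Y=\bar X\{1-(\bar v-1)^2\}.
\]
So $n(\bar X-\bar Y)$ converges in law to $\chi_1^2$. Since $\bar Y\le\bar X$, up to an exponentially small term we have
\[
P(\bar Y\le1)-P(\bar X\le1)\ge P(1<\bar X\le1+1/n)\,P\{n(\bar v-1)^2\ge1\}.
\]
By Stirling's formula, the first factor is asymptotic to $(2\pi n)^{-1/2}$. The second factor has a positive limit.

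\emph{Part 2.} Put $a=n^{-3/4}$ and $\Gamma_n=\sqrt n(\theta^*-T)$. For either estimator, $\Gamma_n=-\sqrt n(\bar Z-T)+o_p(1)$. It converges in law to $\Gamma\sim N\{0,\theta_0(1-\theta_0)\}$.

Condition on $(\ul X,\ul Z)$. If $\theta^*\ge T$, then $n(\bar Y-\bar Z)$ is binomial with $n(1-\bar Z)$ trials and success probability $(\theta^*-T)/(1-T)$. Otherwise its negative is binomial with $n\bar Z$ trials and success probability $(T-\theta^*)/T$. In both cases, its mean is $n(\theta^*-T)+O_p(1)$ and its variance is $\sqrt n|\Gamma_n|\{1+o_p(1)\}$. Hence
\[
E(e^{is\bar Y/a}\mid\ul X,\ul Z)=\exp\{is(T+\bar Z-\hat\theta_Z)/a-s^2|\Gamma_n|/2\}+o_p(1).
\]
For the MLE, this shows that $(\bar Y-\bar X)/a$ converges in law to $|\Gamma|^{1/2}W$.

For the other estimator,
\[
(T+\bar Z-\hat\theta_Z)/a=U_n+\sin U_n-\sin U_n',\qquad U_n=\bar X/a,\quad U_n'=\bar Z/a.
\]
For an integer $k\ne0$ and a fixed $s$, the binomial characteristic function gives $Ee^{ikU_n}\to0$ and $E(e^{ikU_n'+is\sqrt n\bar Z}\mid\ul X)\to0$ in probability. Together with the conditional central limit theorem for $\bar Z$, this shows that $(U_n\bmod2\pi,\ U_n'\bmod2\pi,\ \Gamma_n)$ converges in law to $(U,U',\Gamma)$. The three limits are independent, and $U$ and $U'$ are uniform. Therefore
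\[
Ee^{i\bar Y/a}\to-E\{\sin U\sin(\sin U)\}\cdot E\cos(\sin U')\cdot Ee^{-|\Gamma|/2}<0.
\]
Since $Ee^{i\bar X/a}\to0$, the distance stays bounded away from zero.

\emph{Part 3.} Take $\Theta=[-1,1]$ and $\theta_0=0$. Let $n_0=2$ and $n_j=n_{j-1}^3$. Define $\kappa(0)=0$ and
\[
\kappa(\theta)=\frac{\sin(n_j\theta)}{10\sqrt{n_j}}\qquad\text{for }\pi/n_j\le|\theta|\le\pi/n_{j-1}.
\]
On each of these intervals, $\kappa$ vanishes at the endpoints and satisfies $|\kappa(\theta)-\kappa(\theta')|^2\le|\theta-\theta'|$. So the same bound holds globally, up to a constant. With independent standard normal seeds $v$ and $v'$, the sampler
\[
X_\theta=\theta+v\cos\kappa(\theta)+v'\sin\kappa(\theta)
\]
is continuous in $\theta$ and satisfies (A6).

Let $n$ run through a subsequence of the $n_j$ along which $n\sigma_n\to\lambda$. Both $\sqrt nT$ and $\sqrt n\theta^*$ have nondegenerate normal limits. With probability tending to one, $|T|$ and $|\theta^*|$ therefore lie between $\pi/n$ and $\pi/n^{1/3}$. Put $\zeta=\sqrt n\,\bar v'/10\sim N(0,1/100)$. Then
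\begin{align*}
n\theta^*&=nT-n\bar v-\zeta\sin(nT)+\lambda W+o_p(1),\\
n\bar Y&=nT+\lambda W+\zeta\{\sin(n\theta^*)-\sin(nT)\}+o_p(1).
\end{align*}
The variables $nT$ and $n\bar v$ are, up to negligible events, independent $N(0,n)$ variables that are independent of $(\zeta,W)$. So modulo $2\pi$, the pair $(nT,n\theta^*)$ converges to independent uniform variables $(U,U')$, independent of $(\zeta,W)$. With $Q=(\sin U'-\sin U)^2\le4$,
\[
E\cos(2n\bar Y)\to e^{-2\lambda^2}E\{\cos(2U)\,e^{-Q/50}\}.
\]
Now $E\{Q\cos2U\}=-1/4$, and $|e^{-x}-1+x|\le x^2/2$ for $x\ge0$. So the last expectation is at least $1/200-(4/50)^2/2>0$. Since $E\cos(2n\bar X)=e^{-2n}\to0$, the distance does not tend to zero.
\end{proof}

\end{document}
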